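# The optimal threshold for horizons in noncompact fill-ins of nonnegative scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miao and Park showed that a complete fill-in $S^2\times(-\infty,0]$ of nonnegative scalar curvature contains a horizon if its area at infinity exceeds $16\pi m_B^2$, where $m_B$ is the Bartnik mass of the boundary. We determine the optimal threshold for all boundary data. It is given by Bray's inner mass for product fill-ins, which can be smaller than $m_B$ by an arbitrarily large factor. We also improve each of their three explicit criteria, and show that positive capacity alone forces a horizon. Part of the method applies in any topology and in dimensions up to seven, where it proves the Penrose inequality without horizon conjectured by Zhu.

## 1. Introduction

Manifolds are smooth, connected and orientable. Boundary mean curvature is taken with respect to the outward normal $\nu$, so that it is positive for a Euclidean ball.

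Let $N=S^2\times(-\infty,0]$ and $\Sigma=\partial N$. *Data* $(\sigma,H)$ consist of a metric and a positive function on $\Sigma$. A *fill-in* is a complete metric $g$ on $N$ with scalar curvature $R\ge0$, boundary metric $\sigma$ and boundary mean curvature $H$.

A connected closed embedded surface in $N$ either bounds a compact domain or separates $\Sigma$ from the end. In the second case we call it *essential*, and we call the side containing $\Sigma$ its *front*. A *horizon* is an essential minimal surface.

Let $A(g)$ be the infimum of the areas of essential surfaces. A *least-area horizon* is a horizon of area $A(g)$. Let $A_{-\infty}(g)$ be the limit, as $s\to-\infty$, of the same infimum taken in $S^2\times(-\infty,s]$, and put
$$\mu(g)=\sqrt{A_{-\infty}(g)/16\pi}.$$
If $\sigma$ has Gauss curvature $K>0$, let $H_0$ be the mean curvature of its isometric embedding in $\mathbb R^3$, and set
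$$a=\int_\Sigma H_0,\qquad b=\int_\Sigma H .$$
The Bartnik mass $m_B(\sigma,H)$ is the infimum of the ADM masses of one-ended asymptotically flat extensions of the data with $R\geq0$ and outer-minimizing boundary. Our results hold whether or not the extensions are required to have the topology of a Euclidean exterior.

### Previous results

To our knowledge, the best criteria are those of Miao and Park [MP], which build on [LLU, Z, ST, M]. They prove that a fill-in contains a horizon in each of the following cases:

- **(i)** $\sigma$ is round and $\mu>\sqrt{|\Sigma|/16\pi}\,\big(1-\frac{b^2}{16\pi|\Sigma|}\big)$;
- **(ii)** $K>0$ and $\mu>(a-b)/8\pi$;
- **(iii)** $\mu\ge\sqrt{|\Sigma|/16\pi}$;
- **(iv)** $\mu>m_B(\sigma,H)$.

They remark that they do not expect (ii) to be sharp. They also obtain a horizon from positive capacity, under an additional assumption at infinity on the gradient of a harmonic function or on the Ricci curvature. Related estimates for compact fill-ins and for $m_B$ appear in [LM, MX, MPi].

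### New results

A *horizon band* is a compact manifold $W\cong S^2\times[-1,0]$ with $R\ge0$, outer boundary $\Sigma$, and minimal inner boundary. Let $A(W)$ be the least area of an essential surface in $W$. Define
$$m_{\rm in}(\sigma,H)=\sup\Big\{\sqrt{A(W)/16\pi}\ :\ W\text{ is a horizon band with data }(\sigma,H)\Big\},$$
with $\sup\emptyset=0$. This is Bray's inner mass [B2], restricted to product topology.

**Theorem A (the optimal threshold).** *Let $(\sigma,H)$ be any data.*

1. *Every fill-in with $\mu(g)>m_{\rm in}$ contains a least-area horizon.*
2. *If $0\le m<m_{\rm in}$, there is a fill-in of $(\sigma,H)$ with $\mu(g)>m$ and no horizon.*

For explicit criteria, put $H_*=\min H$ and
$$m_1=\frac{a^2-b^2}{16\pi a}\quad(\text{when }K>0),\qquad
m_2=\begin{cases}\sqrt{\dfrac{|\Sigma|}{16\pi}}\Big(1-\dfrac{H_*^2|\Sigma|}{16\pi}\Big),&H_*^2|\Sigma|\le\dfrac{16\pi}3,\\[3mm]\dfrac{2}{3\sqrt3\,H_*},&\text{otherwise.}\end{cases}$$

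**Theorem B (explicit thresholds).** *Let $i\in\{1,2\}$, with $K>0$ if $i=1$.*

1. *Every horizon band satisfies $\sqrt{A(W)/16\pi}\le m_i$.*
2. *Every fill-in with $\mu(g)>0$ and $\mu(g)\ge m_i$ contains a least-area horizon.*

This improves each of (i)–(iii).

- For round $\sigma$, $m_1$ is the threshold in (i), and equality is now allowed.
- In general $m_1=\frac{a-b}{8\pi}-\frac{(a-b)^2}{16\pi a}$. This improves (ii) by a factor of up to two.
- We always have $m_2<\sqrt{|\Sigma|/16\pi}$, which improves (iii). Moreover, $A_{-\infty}\ge 64\pi/(27H_*^2)$ forces a horizon whatever $\sigma$ is.

For the sphere of area radius $r>2m$ in the Schwarzschild manifold of mass $m>0$, one has $m_{\rm in}=m_1=m$. If $r\le3m$, then also $m_2=m$. By Theorem A(2), both thresholds and the constant $64\pi/27$ are therefore sharp. In Section 8 we give data for which $m_2$ stays bounded while $m_B\to\infty$.

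The *capacity* of a fill-in is the infimum of $\int|\nabla v|^2$ over compactly supported Lipschitz functions $v$ with $v|_\Sigma=1$. The next theorem removes the extra hypotheses from all the capacity results of [MP].

**Theorem C.** *Every fill-in of positive capacity contains a least-area horizon.*

Finally, let $N^n$ be any noncompact manifold with compact connected boundary $\Sigma$. A *region* is a compact smooth domain $\Omega$ containing a neighbourhood of $\Sigma$. Write $\partial'\Omega=\partial\Omega\setminus\Sigma$. The definitions above extend as
$$A(g)=\inf_\Omega|\partial'\Omega|,\qquad A_{-\infty}(g)=\sup_{D\text{ compact}}\ \inf_{\Omega\supset D}|\partial'\Omega| .$$
Let $\omega=|S^{n-1}|$ and $\mathbf m(A)=\frac12(A/\omega)^{\frac{n-2}{n-1}}$.

**Theorem D (any topology).** *Let $3\le n\le7$, and let $(N^n,g)$ be complete with $R\ge0$ and $H>0$.*

1. *We have $\mathbf m(A(g))\le m_B(\sigma,H)$. If $(\Sigma,\sigma)$ is isometric to a strictly convex hypersurface of $\mathbb R^n$, then $m_B\le\frac{a^2-b^2}{2(n-1)\omega a}$.*
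2. *If $\mathbf m(A_{-\infty}(g))>m_B$, then $N$ contains a nonempty properly embedded area-minimizing hypersurface of finite area, without boundary. For $n=3$, its components are closed and homologically nontrivial.*
3. *Let $n=3$. Suppose that outside some compact set every homologically nontrivial closed surface has area at least $\alpha$, where $\mathbf m(\alpha)>m_B$. Then $A(g)$ is attained by a closed minimal surface homologous to $\Sigma$.*

Zhu [Z] proved $m_{ADM}\ge\mathbf m(A)$ for complete metrics with $R\ge 0$ on $\mathbb R^3\setminus\{0\}$ that are asymptotically flat at infinity. Here $A$ is the infimum of area in the homology class of a large coordinate sphere. He conjectured the same for all asymptotically flat manifolds with arbitrary other ends. Applying Theorem D(1) inside a large coordinate sphere proves the conjectured inequality for $n\le7$. We do not address the rigidity part of his conjecture.

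The main tool is a trace inequality for $\mu$-bubbles. It lets us replace an arbitrary complete end by a minimal boundary without decreasing any area.

## 2. Bubbles and a trace inequality

In Sections 2–4, $(N^n,g)$ is as in Theorem D. We use Gromov's $\mu$-bubbles [G], following Zhu [Z]. Constants $C$ do not depend on the small parameter $\epsilon$.

Fix a collar $\mathcal C$ of $\Sigma$ foliated by strictly mean-convex parallel hypersurfaces. By completeness there is a smooth proper function $\rho\ge0$ with $\rho|_\Sigma=0$ and $|\nabla\rho|\le1$.

Choose a regular value $L>\epsilon^{-2}+4/\epsilon$ of $\rho$. Choose a smooth nonincreasing function $\ell$ on $[0,L]$ that equals $1/\epsilon$ on $[0,\epsilon^{-2}]$, vanishes only at $L$, and has $|\ell'|\le\frac13$. On $\{\rho<L\}$ put $h=1/\ell(\rho)$. Then
$$h\ge\epsilon,\qquad h=\epsilon\ \text{ on }\{\rho\le\epsilon^{-2}\},\qquad|\nabla h|\le h^2/3 .$$

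Minimize
$$F(\Omega)=|\partial'\Omega|+\int_\Omega h$$
over regions in $\{\rho<L\}$. The leaves of $\mathcal C$ are barriers. So are the level sets of $\rho$ near $L$, where $h\to\infty$. The standard theory gives a smooth minimizer $\Omega_\epsilon\supset\mathcal C$, and $\partial'\Omega_\epsilon$ has mean curvature $-h$. The minimizer is connected, since discarding other components lowers $F$.

Comparison with any fixed region gives $\limsup_{\epsilon\to0} F(\Omega_\epsilon)\le A(g)$. Hence
$$|\partial'\Omega_\epsilon|\to A(g),\qquad\epsilon\,|\Omega_\epsilon|\to0.\tag{2.1}$$

**Lemma 2.1.** *For Lipschitz $f\ge0$ and $v\in W^{1,2}(\Omega_\epsilon)$,*
$$\int_{\partial'\Omega_\epsilon}f+\int_{\Omega_\epsilon}hf\le\int_{\Omega_\epsilon}|\nabla f|+\int_\Sigma f,\tag{2.2}$$
$$\int_{\partial'\Omega_\epsilon}hv^2\le\frac32\int_{\Omega_\epsilon}|\nabla v|^2+\epsilon\int_\Sigma v^2.\tag{2.3}$$

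*Proof.* We may assume that $f$ and $v$ are smooth. Compare $\Omega_\epsilon$ with the union of $\{f\le t\}\subset\Omega_\epsilon$ and a collar of $\Sigma$ whose width tends to zero. For almost every $t>0$ this gives
$$|\partial'\Omega_\epsilon\cap\{f>t\}|+\int_{\{f>t\}}h\le|\{f=t\}|+|\Sigma\cap\{f>t\}|.$$
Integrating in $t$ gives (2.2). For (2.3), take $f=hv^2$ and use
$$|\nabla f|-hf\le2h|v||\nabla v|-\tfrac23h^2v^2\le\tfrac32|\nabla v|^2.\qquad\square$$

**Lemma 2.2.** *Along a sequence $\epsilon\to0$, the regions $\Omega_\epsilon$ converge locally smoothly to a domain $\Omega_0\supset\mathcal C$. The hypersurface $\partial'\Omega_0$ is area-minimizing and has area at most $A(g)$. If $n=3$, its components are closed and homologically nontrivial. If it is empty, then the $\Omega_\epsilon$ eventually contain every compact set, and $A_{-\infty}(g)=A(g)$.*

*Proof.* The functions $h$ tend to zero smoothly on compact sets. Compactness and regularity for almost-minimizing boundaries give a locally smooth limit that minimizes perimeter under compactly supported changes. The area bound follows from (2.1).

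A complete stable minimal surface of finite area in a complete $3$-manifold with $R\ge0$ is compact ([GL, Theorem 8.11], used in the same way in [MP]). No component bounds a compact domain, since adding or removing that domain would lower the perimeter.

If $\partial'\Omega_0=\emptyset$, then $\Omega_0=N$, and the last assertion follows from (2.1). $\square$

We also record that if $v\ge0$ is harmonic on $\mathcal C$ and vanishes on $\Sigma$, then
$$\max_\Sigma|\partial_\nu v|\le C\min_\Sigma|\partial_\nu v|.\tag{2.4}$$
To see this, apply Harnack's inequality on the middle leaf of $\mathcal C$. Then compare $v$ with multiples of the harmonic function equal to $0$ on $\Sigma$ and $1$ on that leaf.

### The product case

For a surface in a $3$-manifold with $R\ge0$, the Gauss equation gives
$$|\mathrm{II}|^2+\mathrm{Ric}(\nu,\nu)\ge\tfrac34H^2-K.\tag{2.5}$$

Suppose $N=S^2\times(-\infty,0]$. Since $\Omega_\epsilon$ is connected, $\partial'\Omega_\epsilon$ has exactly one essential component $S_\epsilon$. The second variation of $F$ and (2.5) give
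$$\int_{S_\epsilon}\big(|\nabla v|^2+Kv^2\big)\ge\int_{S_\epsilon}\big(\tfrac34h^2-|\nabla h|\big)v^2\ge\tfrac5{12}\epsilon^2\int_{S_\epsilon}v^2 .$$
Taking $v=1$ shows that $S_\epsilon$ is a sphere. By Alexander's theorem, the domain $W_\epsilon\supset\Omega_\epsilon$ between $\Sigma$ and $S_\epsilon$ is diffeomorphic to $S^2\times[-1,0]$.

A closed surface with $\lambda_1(-\Delta+K)\ge\lambda>0$ has diameter at most $2\pi/\sqrt{3\lambda}$ ([SY]; see also the proof of [Z, Lemma 2.3]). Thus $\operatorname{diam}S_\epsilon\le C/\epsilon$. Taking $f=\rho$ in (2.2) gives $A(g)\min_{S_\epsilon}\rho\le|\Omega_\epsilon|\le C/\epsilon$. Consequently,
$$\text{if }A(g)>0,\text{ then }h=\epsilon\text{ on }S_\epsilon\text{ for all small }\epsilon.\tag{2.6}$$

## 3. Closing the end

Let $(W,S)$ be either $(\Omega_\epsilon,\partial'\Omega_\epsilon)$ or, in the product case, $(W_\epsilon,S_\epsilon)$. In both cases (2.3) holds with $S$ and $W$ in place of $\partial'\Omega_\epsilon$ and $\Omega_\epsilon$. Put $\kappa=\frac{n-2}{2(n-1)}<\frac12$.

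**Lemma 3.1.** *There is a harmonic function $u\ge1$ on $W$ with $u=1$ on $\Sigma$ and $\partial_\nu u=\kappa hu$ on $S$. The metric $\gamma=u^{4/(n-2)}g$ satisfies $\gamma\ge g$, has $R\ge0$, and makes $S$ minimal. It induces data $(\sigma,H_\gamma)$ on $\Sigma$ with $H-C\epsilon\le H_\gamma\le H$.*

*Proof.* On functions vanishing on $\Sigma$, consider
$$B(v,\xi)=\int_W\langle\nabla v,\nabla\xi\rangle-\kappa\int_Shv\xi .$$
By (2.3), $B(v,v)\ge\frac14\int_W|\nabla v|^2$. So there is a smooth $v$ with $B(v,\xi)=\kappa\int_Sh\xi$ for all $\xi$. Testing with $\xi=\max(-v,0)$ gives $B(\xi,\xi)\le0$, so $v\ge0$. Put $u=1+v$.

Integration by parts gives
$$\int_W|\nabla u|^2=\kappa\int_Shu(u-1).\tag{3.1}$$
Inserting this into (2.3) yields $\int_Shu^2\le4\epsilon|\Sigma|$. Hence $\int_\Sigma|\partial_\nu u|=\kappa\int_Shu\le2\epsilon|\Sigma|$. By (2.4), $-C\epsilon\le\partial_\nu u\le0$ on $\Sigma$.

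The remaining claims follow from the formulas $R_\gamma=u^{-4/(n-2)}R_g$ and $H_\gamma=u^{-n/(n-2)}(H_gu+\kappa^{-1}\partial_\nu u)$. $\square$

The next lemma is a standard form of corner smoothing. We include a proof because we need control of the level sets.

**Lemma 3.2.**

(a) *Glue two manifolds along isometric compact boundary components, near which both have $R>0$. Let $s$ be the signed distance to the seam. Let $H^\mp$ be the mean curvatures of the seam with respect to $\partial_s$, computed from the sides $s\le0$ and $s\ge0$ respectively, and suppose $H^->H^+$. For small $\delta$, the metric can be smoothed within $\{|s|<\delta\}$ by a change of $C^0$-size $O(\delta)$, keeping $R>0$ there. The level sets of $s$ in this strip then have mean curvature at least $H^+-O(\delta)$.*

(b) *If $R>0$, the mean curvature of a compact boundary component can be replaced by any strictly smaller function. The change is arbitrarily $C^0$-small, is supported near that component, and preserves $R>0$ and the boundary metric.*

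*Proof.* Fix a smooth function $\Theta$ with $\Theta(s)=\max(s,0)$ for $|s|\ge1$ and $\Theta''>0$ on $(-1,1)$. Put $\theta(s)=\delta\,\Theta(s/\delta)$.

(a) Write the two metrics as $ds^2+\gamma_s^\pm$, extended smoothly across $s=0$. Then $\gamma^+_s=\gamma^-_s+sT_s$ with $\operatorname{tr}T_0=2(H^+-H^-)<0$. Set $\gamma_s=\gamma_s^-+\theta T_s$. From
$$R=R(\gamma_s)-\operatorname{tr}\gamma_s''+\tfrac34|\gamma_s'|^2-\tfrac14(\operatorname{tr}\gamma_s')^2$$
we obtain, on $|s|\le\delta$ and for some $c>0$,
$$R\ge\min(R^-,R^+)-C\min(\theta',1-\theta')-C\delta+c\,\theta''.$$
Fix a small $\eta>0$. Where $\min(\theta',1-\theta')\le\eta$, the right side is positive for small $\delta$. Elsewhere $\theta''\ge c(\eta)/\delta$, so it is again positive. The level sets have mean curvature $(1-\theta')H^-+\theta'H^++O(\delta)$.

(b) In a collar $\{s\le0\}$, use $\gamma_s+(\theta(s)-\theta(0))T_s$. Here $T$ is a fixed tensor supported in the collar, chosen so that $\frac12\Theta'(0)\operatorname{tr}T_0$ is the desired negative change in mean curvature. The new scalar curvature is at least $R-C\theta'-C\delta+c\theta''$, which is positive as before. $\square$

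We use the Riemannian Penrose inequality in the following form [B2, BL]. A one-ended asymptotically flat manifold of dimension $3\le n\le7$, with $R\ge0$ and compact minimal boundary, has mass at least $\mathbf m(A)$. Here $A$ is the least area of a hypersurface enclosing the boundary.

**Lemma 3.3.** *Let $E$ be an extension admitted in the definition of $m_B(\sigma,H)$, and let $\epsilon>0$ be small. Let $W$ be compact with $R\ge0$ and $\partial W=\Sigma\sqcup S$. Suppose that $S$ is minimal, and that $\Sigma$ has metric $\sigma$ and mean curvature at least $H-\epsilon$. Let $A(W)$ be the least area in the homology class of $\Sigma$. Then*
$$\mathbf m(A(W))\le m_{ADM}(E)+C(E)\,\epsilon.$$

*Proof.* Since $\Sigma$ is outer-minimizing in $E$, every hypersurface enclosing $S$ in $W\cup E$ has area at least $A(W)$.

On $E$, solve $\Delta\zeta=\beta$ with $\zeta|_\Sigma=0$ and $\zeta\to1$ at infinity. Take $\beta\ge0$ compactly supported, positive near $\Sigma$, and so small that the derivative of $\zeta$ into $E$ is positive on $\Sigma$. Multiply the metric of $E$ by $(1-C\epsilon\zeta)^{4/(n-2)}$. For suitable $C=C(E)$, the mean curvature of $\Sigma$, taken towards infinity, drops below $H-\epsilon$. We keep $R\ge0$ and gain $R>0$ near $\Sigma$. The mass changes by $O(\epsilon)$, and areas change by a factor $1+O(\epsilon)$.

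On $W$, use the factor $(1+t\xi)^{4/(n-2)}$, where $\Delta\xi=-1$, $\xi|_\Sigma=0$, $\partial_\nu\xi|_S=0$, and $t>0$ is arbitrarily small. This gives $R>0$ and keeps $S$ minimal.

Now smooth the seam by Lemma 3.2(a) and apply the Penrose inequality. Since $A(W)\le|\Sigma|$, the error is bounded independently of $W$. $\square$

## 4. Convex data and the proof of Theorem D

We use quasi-spherical metrics [Ba, ST] along the flow with speed $H_0/R_\sigma$. Eichmair, Miao and Wang [EMW] combined these tools to extend the Shi–Tam inequality. The point here is that $(a^2-b^2)/a$ is monotone along this flow. For round spheres the resulting bound is due to Miao [M].

**Proposition 4.1.** *If $(\Sigma,\sigma)$ is a strictly convex hypersurface of $\mathbb R^n$ and $H>0$, then*
$$m_B(\sigma,H)\le\frac{a^2-b^2}{2(n-1)\omega\,a}.$$

*Proof.* Move $\Sigma$ outward with speed $H_0/R_\sigma$, where $R_\sigma$ is the intrinsic scalar curvature. This flow exists for all time and preserves strict convexity.

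For $n=3$ this is elementary. The support function solves $\partial_tp=\frac12\Delta_{S^2}p+p$, and the heat semigroup on $S^2$ is an average of rotations. In general it follows from [U]. The speed is an increasing, concave, $1$-homogeneous function of the principal radii, and its reciprocal is a concave function of the principal curvatures.

Fix $T>0$. Choose a smooth function $\tau$ with $0\le\tau'\le1$, with $\tau(t)=t$ for $t\le T$, and with $\tau$ eventually constant. The support functions $p_{\tau(t)}+t-\tau(t)$ define a strictly convex foliation $\{\Sigma_t\}$ of the exterior of $\Sigma$. Write the Euclidean metric as $f^2dt^2+\sigma_t$, and let $R_t>0$ be the scalar curvature of $\sigma_t$. Then $f=H_0/R_t$ for $t\le T$, and $f=1$ for large $t$.

In the metric $\varphi^2dt^2+\sigma_t$, the leaves have $\mathrm{II}=(f/\varphi)\mathrm{II}_0$ and $H=(f/\varphi)H_0$. This metric is scalar-flat exactly when
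$$\partial_tH=-\Delta\varphi+\tfrac12\varphi\,(R_t-H^2-|\mathrm{II}|^2).\tag{4.1}$$
Equivalently,
$$fH_0\,\partial_t\varphi=\varphi^2\Delta\varphi-\tfrac12R_t\varphi^3+q\varphi,$$
where $q$ is a smooth function determined by the foliation. Since $R_t>0$, the maximum principle gives positive upper and lower bounds for $\varphi$ on bounded time intervals. By parabolic regularity, the solution with the prescribed initial mean curvature exists for all $t$.

Put $a_t=\int_{\Sigma_t}H_0$ and $b_t=\int_{\Sigma_t}H$. For large $t$, our metric is the one constructed by Shi and Tam. By [ST, Theorem 2.1], it is asymptotically flat, with mass $m$ given by $(n-1)\omega\,m=\lim(a_t-b_t)$. Its leaves are mean-convex, so $\Sigma$ is outer-minimizing. Hence $m_B\le m$.

From (4.1) and the identity $H_0^2-|\mathrm{II}_0|^2=R_t$ we get
$$a_t'=\int_{\Sigma_t}fR_t,\qquad b_t'=\frac12\int_{\Sigma_t}fR_t\Big(\frac{H_0}H+\frac H{H_0}\Big).$$
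Thus $a_t-b_t$ is nonincreasing for all $t$. For $t\le T$ we have $fR_t=H_0$. So $a_t'=a_t$, and by Cauchy–Schwarz
$$b_t'=\frac12\int_{\Sigma_t}\Big(\frac{H_0^2}H+H\Big)\ge\frac12\Big(\frac{a_t^2}{b_t}+b_t\Big).$$
It follows that $(a_t^2-b_t^2)'\le a_t^2-b_t^2$. Hence $(a_t^2-b_t^2)/a_t$ is nonincreasing on $[0,T]$. With $Q=(a^2-b^2)/a$,
$$(n-1)\omega\,m_B\le a_T-b_T\le a_T-\sqrt{a_T^2-Qa_T}.$$
Since $a_T=ae^T$, the right side tends to $Q/2$ as $T\to\infty$. $\square$

**Proof of Theorem D.** (1) Apply Lemma 3.3 to the manifold $(\Omega_\epsilon,\gamma)$ of Lemma 3.1. Its least area is at least $A(g)$, because $\gamma\ge g$. Let $\epsilon\to0$ and take the infimum over $E$. The second inequality is Proposition 4.1.

(2) By (1), $A_{-\infty}(g)>A(g)$. So $\partial'\Omega_0\neq\emptyset$ in Lemma 2.2.

(3) By (1), $\alpha>A(g)$. Hence every component of $\partial'\Omega_0$ meets the given compact set, and there are finitely many components. Choose a region $D$ whose interior contains that set and $\partial'\Omega_0$.

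Suppose $\Omega_0$ is noncompact. Then it contains an unbounded component $U$ of $N\setminus D$. For small $\epsilon$ in the sequence, $\partial U$ lies in the interior of $\Omega_\epsilon$. So $U\cap\partial'\Omega_\epsilon$ is homologous to $\partial U$. This class is nontrivial, since it has intersection number $\pm1$ with a proper ray from $\Sigma$ that ends in $U$. Thus $|\partial'\Omega_\epsilon|\ge\alpha$, contradicting (2.1).

Therefore $\Omega_0$ is a region, and $|\partial'\Omega_0|=A(g)$. $\square$

## 5. Capacity

In Sections 5–7, $N=S^2\times(-\infty,0]$. Let $\phi_\epsilon$ be the harmonic function on $W_\epsilon$ equal to $1$ on $\Sigma$ and $0$ on $S_\epsilon$. Put
$$c_\epsilon=\int_{W_\epsilon}|\nabla\phi_\epsilon|^2=\int_\Sigma\partial_\nu\phi_\epsilon .$$
The capacity of $g$ is at most $c_\epsilon$. So Theorem C follows from the next proposition.

**Proposition 5.1.** *If a fill-in has no least-area horizon, then $A_{-\infty}(g)=A(g)$, and $c_\epsilon\to0$ along the sequence of Lemma 2.2.*

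*Proof.* Any component of $\partial'\Omega_0$ would be a least-area horizon. So $\partial'\Omega_0=\emptyset$, the $W_\epsilon$ exhaust $N$, and $A_{-\infty}(g)=A(g)$.

*Step 1: an energy bound.* Every regular level set of $\phi_\epsilon$ is connected. Indeed, an inessential component, or two essential ones, would bound a domain on which $\phi_\epsilon$ is constant.

Stern's integral inequality ([S]; with boundary, [BKKS, Proposition 4.2]) gives
$$\frac12\int_{W_\epsilon}\frac{|\nabla^2\phi_\epsilon|^2}{|\nabla\phi_\epsilon|}\le2\pi\int_0^1\chi(\{\phi_\epsilon=t\})\,dt+\int_{\partial W_\epsilon}\partial_\nu|\nabla\phi_\epsilon| .$$
The first term on the right is at most $4\pi$. On each boundary component, $\partial_\nu|\nabla\phi_\epsilon|$ equals $-|\nabla\phi_\epsilon|$ times the mean curvature.

Put $\psi_\epsilon=|\nabla\phi_\epsilon|^{1/2}$. Approximating it by $(|\nabla\phi_\epsilon|+\eta)^{1/2}$ with $\eta\to0$, we find that $\psi_\epsilon\in W^{1,2}$ and
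$$2\int_{W_\epsilon}|\nabla\psi_\epsilon|^2+\int_\Sigma H\psi_\epsilon^2\le4\pi+\int_{S_\epsilon}h\psi_\epsilon^2 .$$
For $\epsilon<H_*$, inequality (2.3) absorbs the last term and gives $\int_{W_\epsilon}|\nabla\psi_\epsilon|^2\le8\pi$.

*Step 2: the limiting flux vanishes.* Take any subsequence along which $\phi_\epsilon$ converges locally smoothly to a harmonic function $\phi$. Then $c_\epsilon\to c=\int_\Sigma\partial_\nu\phi$. By lower semicontinuity, $\psi=|\nabla\phi|^{1/2}$ satisfies $\int_N\psi^4\le c$ and $\int_N|\nabla\psi|^2\le8\pi$.

Fix $\delta>0$. Let $\beta$ equal $0$ on $[0,\delta]$, equal $1$ on $[2\delta,\infty)$, and be linear in between. The vector field $X=\beta(\psi)\nabla\phi$ satisfies
$$|X|\le\delta^{-2}\psi^4,\qquad|\operatorname{div}X|\le\delta^{-1}|\nabla\psi|\,\psi^2,\qquad|\nabla\phi-X|\le4\delta^2 .$$
So $X$ and $\operatorname{div}X$ are integrable. Using cutoffs in $\rho$ with bounded gradient, the divergence theorem applies to $X$ on $N\setminus W_\epsilon$. The flux of $\nabla\phi$ through $S_\epsilon$ has absolute value $c$. Therefore
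$$c\le\int_{N\setminus W_\epsilon}|\operatorname{div}X|+4\delta^2|S_\epsilon| .$$
Letting $\epsilon\to0$ gives $c\le4\delta^2A(g)$. Since $\delta$ is arbitrary, $c=0$. $\square$

## 6. Proof of Theorem B

### Part (1)

For $i=1$, Lemma 3.3 and Proposition 4.1 give $\sqrt{A(W)/16\pi}\le m_B\le m_1$.

For $i=2$, we adapt Bray's monotonicity of the Hawking mass along isoperimetric surfaces [B1], using the mean curvature as the parameter.

*The surfaces.* For $0<\lambda<H_*$, minimize $F_\lambda(\Omega)=|\partial'\Omega|+\lambda|\Omega|$ over regions of $W$ that avoid the inner boundary. Both boundary components are strict barriers. So minimizers exist, and they are smooth and connected. For $\lambda<\lambda'$,
$$F_\lambda(\Omega\cup\Omega')+F_{\lambda'}(\Omega\cap\Omega')\le F_\lambda(\Omega)+F_{\lambda'}(\Omega')-(\lambda'-\lambda)|\Omega'\setminus\Omega| .$$
Thus every minimizer for $\lambda'$ lies in every minimizer for $\lambda$.

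Let $D_\lambda$ be the limit of minimizers for $\lambda'$ as $\lambda'\downarrow\lambda$. It minimizes $F_\lambda$. By regularity theory, $\partial'D_{\lambda'}\to\partial'D_\lambda$ smoothly as $\lambda'\downarrow\lambda$.

Let $Z_\lambda$ be the essential component of $\partial'D_\lambda$, and put $\alpha(\lambda)=|Z_\lambda|$. Its mean curvature towards $\Sigma$ is $\lambda$. If $Z$ is an essential surface in front of $Z_\lambda$, cutting off $D_\lambda$ along $Z$ shows that $|Z_\lambda|\le|Z|$. Hence $\alpha$ is nondecreasing and $A(W)\le\alpha\le|\Sigma|$. Stability, (2.5) and Gauss–Bonnet give
$$0\le q:=-\int_{Z_\lambda}\big(|\mathrm{II}|^2+\mathrm{Ric}(\nu,\nu)\big)\le4\pi-\tfrac34\lambda^2\alpha.\tag{6.1}$$

*A differential inequality.* Fix $\lambda$ at which $\alpha$ is differentiable. For a graph $Z$ in a thin tubular neighbourhood of $Z_\lambda$, let $V(Z)$ be the signed volume between $Z_\lambda$ and $Z$, counted positively towards $\Sigma$. For small $k\ge0$, the part of $\partial'D_{\lambda+k}$ in this neighbourhood is the graph $Z_{\lambda+k}$. This graph therefore attains
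$$G(k)=\min_Z\big(|Z|-\alpha(\lambda)-(\lambda+k)V(Z)\big).$$

The function $G$ is concave and Lipschitz, and $G'(k)=-V(Z_{\lambda+k})$ almost everywhere. Since $G(0)=0$, we have $\lambda V(Z_{\lambda+k})\le\alpha(\lambda+k)-\alpha(\lambda)$. Integrating,
$$G(k)\ge-\frac{\alpha'}{2\lambda}k^2+o(k^2).$$
On the other hand, testing with the parallel surface at distance $xk$ gives
$$G(k)\le\big(\tfrac12qx^2-\alpha x\big)k^2+o(k^2).$$
So $\frac12qx^2-\alpha x+\frac{\alpha'}{2\lambda}\ge0$ for all real $x$. This forces $q\alpha'\ge\lambda\alpha^2$. By (6.1),
$$\big(4\pi-\tfrac34\lambda^2\alpha\big)\alpha'\ge\lambda\alpha^2.\tag{6.2}$$

*Monotonicity.* Let
$$\Phi(\lambda,\alpha)=\sqrt{\frac\alpha{16\pi}}\Big(1-\frac{\lambda^2\alpha}{16\pi}\Big),\qquad M(\lambda)=\Phi(\lambda,\alpha(\lambda)).$$
Inequality (6.2) says exactly that $M'\ge0$ almost everywhere.

By (6.1), $\Phi(\lambda,\cdot)$ is nondecreasing on $(0,\alpha(\lambda)]$. So for $\lambda<\lambda'$,
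$$M(\lambda')\ge\Phi(\lambda',\alpha(\lambda))\ge M(\lambda)-C(\lambda'-\lambda).$$
Thus $M+C\lambda$ is nondecreasing, and the singular part of $dM$ is nonnegative. Hence $M$ is nondecreasing, and
$$\sqrt{A(W)/16\pi}\le M(0+)\le M(H_*-)\le\max_{0<\alpha\le|\Sigma|}\Phi(H_*,\alpha)=m_2 .$$

### Part (2)

Suppose that $\mu(g)>0$ and that there is no least-area horizon. By Proposition 5.1, $A:=A(g)=A_{-\infty}(g)>0$, and $c_\epsilon\to0$ along a sequence. We show that $\mu(g)<m_i$.

Consider the horizon band $(W_\epsilon,\gamma=u^4g)$ of Lemma 3.1. By (2.6), $\partial_\nu u=\epsilon u/4$ on $S=S_\epsilon$.

Let $Z$ be an essential surface in the interior of $W_\epsilon$. Apply (2.2) to Lipschitz approximations of $u^4$ times the indicator function of the part behind $Z$. Since $4u^3|\nabla u|-hu^4\le4\epsilon^{-1}u^2|\nabla u|^2$, we get
$$\int_Zu^4\ge\int_Su^4-\frac4\epsilon\int_{W_\epsilon}u^2|\nabla u|^2 .$$
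Multiplying $\Delta u=0$ by $u^3-1$ and integrating gives $3\int_{W_\epsilon} u^2|\nabla u|^2=\frac\epsilon4\int_S(u^4-u)$. Using $u\ge1$ and (3.1),
$$|Z|_\gamma\ge\int_S\big(\tfrac23u^4+\tfrac13u\big)\ge|S|+3\int_Su(u-1)=|S|+\frac{12}\epsilon\int_{W_\epsilon}|\nabla u|^2 .$$
Moreover,
$$\frac\epsilon4|S|\le\frac\epsilon4\int_Su=\int_{W_\epsilon}\langle\nabla u,\nabla(1-\phi_\epsilon)\rangle\le\Big(c_\epsilon\int_{W_\epsilon}|\nabla u|^2\Big)^{1/2}.$$
Therefore
$$A(W_\epsilon,\gamma)\ge A+\frac{3A^2\epsilon}{4c_\epsilon}.$$

Since $H_\gamma\geq H-C\epsilon$, part (1) gives
$$\sqrt{A(W_\epsilon,\gamma)/16\pi}\le m_i(\sigma,H_\gamma)\le m_i(\sigma,H)+C\epsilon.$$
If $m_i(\sigma,H)\le\mu(g)$, the last two displays imply $A^2/c_\epsilon\le C$. This contradicts $c_\epsilon\to0$. $\square$

## 7. Proof of Theorem A

Lemma 3.1 loses a little mean curvature. We recover it by reflecting in the minimal boundary, in the spirit of [B2].

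**Lemma 7.1.** *Let $(W,\gamma)$ be a horizon band with data $(\sigma,H_\gamma)$. Let $\phi$ be $\gamma$-harmonic, equal to $1$ on $\Sigma$ and $0$ on the inner boundary $S$. Suppose that $0<\tau<\frac13$ and that on $\Sigma$*
$$H_\gamma+4\tau\,\partial_\nu\phi>H>0,\qquad(1-3\tau)H_\gamma>8\tau\,\partial_\nu\phi.\tag{7.1}$$
*Then for every $\eta>0$ there is a horizon band $W'$ with $R>0$, with data exactly $(\sigma,H)$, and with $A(W')\ge(1-3\tau)^4A(W)-\eta$.*

*Proof.* Take two copies of $W$, with metrics $(1-\tau+\tau\phi)^4\gamma$ and $(1-\tau-2\tau\phi)^4\gamma$. Both have $R\ge0$, and they induce the same metric on $S$. Their outward mean curvatures on $S$ add up to $-4\tau(1-\tau)^{-3}\partial_\nu\phi$, which is positive by Hopf's lemma. By (7.1), the first copy of $\Sigma$ has metric $\sigma$ and mean curvature greater than $H$. The second copy has positive mean curvature.

On each piece apply a factor $(1+t\xi)^4$, where $\Delta\xi=-1$, $\xi$ vanishes on the boundary, and $t>0$ is small. This gives $R>0$ and preserves the strict inequalities. Glue along $S$ by Lemma 3.2(a). Then lower the mean curvature of the first copy of $\Sigma$ to $H$ by Lemma 3.2(b).

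Folding the double onto $W$ sends essential surfaces to cycles homologous to $\Sigma$. So, if the perturbations are small, every essential surface has area at least $(1-3\tau)^4A(W)-\eta$.

Both boundary components are strictly mean-convex, so the least area is attained in the interior. The minimizer is stable and $R>0$, so it is a sphere. Cutting along it gives $W'$. $\square$

### Part (1)

Suppose that $\mu(g)>0$ and that there is no least-area horizon. Again $A=A(g)=A_{-\infty}(g)>0$, and $c_\epsilon\to0$ along a sequence.

Taking $f=1-\phi_\epsilon$ in (2.2) gives $A\le(c_\epsilon|\Omega_\epsilon|)^{1/2}$. By (2.1),
$$\epsilon/c_\epsilon\le\epsilon|\Omega_\epsilon|/A^2\to0.\tag{7.2}$$

For the horizon band $(W_\epsilon,u^4g)$, the harmonic function in Lemma 7.1 is $\phi=\phi_\epsilon/u$. On $\Sigma$ we have $\partial_\nu\phi=\partial_\nu\phi_\epsilon-\partial_\nu u$. By (2.4) and the proof of Lemma 3.1,
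$$C^{-1}c_\epsilon\le\partial_\nu\phi\le C(c_\epsilon+\epsilon).$$

Fix $\tau\in(0,\frac13)$. Since $H_\gamma\ge H-C\epsilon$, (7.2) shows that (7.1) holds for small $\epsilon$ in the sequence. The band has least area at least $A$, so Lemma 7.1 gives $16\pi m_{\rm in}^2\ge(1-3\tau)^4A$. Letting $\tau\to0$ yields $\mu(g)\le m_{\rm in}$.

### Part (2)

Choose a horizon band $W$ with data $(\sigma,H)$ and $A(W)>16\pi m^2$. By Lemma 7.1, with $H_\gamma=H$ and $\tau$ small, we may assume $R>0$.

*Step 1: flow inward.* Cap off the inner boundary by a ball, extending the metric arbitrarily, and run the level set mean curvature flow inward from $\Sigma$. By the avoidance principle, the flow stays in $W$. By White's theorem [W], it moves strictly inward, is smooth for large time, and converges smoothly to a stable minimal surface.

So for large $t$ the flow has an essential component $S_t$ with positive mean curvature, and $S_t$ converges smoothly to a stable essential minimal surface $S\subset W$. We have $|S|\ge A(W)$. Since $R>0$, stability gives $\lambda_1(-\Delta+K)>0$ on $S$. In particular, $S$ is a sphere.

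*Step 2: build an end.* By [MS, Lemmas 1.2 and 1.3], there is a smooth path of metrics $\gamma_s$ on $S$, $s\le0$, with the following properties:

- $\gamma_0$ is the induced metric;
- $\gamma_s$ is a fixed round metric for $s\le-1$;
- the area form is independent of $s$;
- for large $B$, the metric $\gamma_s+B^2\varphi_s^2ds^2$ has $R>0$, where $\varphi_s>0$ is the normalized first eigenfunction of $-\Delta+K$ for $\gamma_s$.

For small $\eta>0$, the complete metric
$$\frac{1+\eta e^s}{1+\eta}\,\gamma_s+B^2\varphi_s^2\,ds^2$$
on $S\times(-\infty,0]$ still has $R>0$. Its slices have positive mean curvature with respect to $\partial_s$. Its area at infinity is $|S|/(1+\eta)>16\pi m^2$.

Fix $\eta$ and then take $t$ large. A $C^2$-small change supported in $\{-1\le s\le0\}$ makes the boundary of this end isometric to $S_t$ and preserves these properties. The mean curvature of this boundary exceeds that of $S_t$, because the latter tends to zero. Discard the part of $W$ behind $S_t$ and attach the end.

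*Step 3: smooth the seam.* Let $d$ be the signed distance to the seam, positive towards $\Sigma$. Choose $t_1<t$ close to $t$, and $s_1<0$ close to $0$. Then $S_{t_1}$ and the slice $\{s=s_1\}$ are graphs $d=d_+>0$ and $d=d_-<0$, with $d_\pm$ small in $C^2$.

Apply Lemma 3.2(a) with a small $\delta<\min|d_\pm|$. The result is a fill-in $g$ of $(\sigma,H)$ with $\mu(g)>m$.

In $(N,g)$, consider the following continuous family of essential spheres:

1. interpolate linearly from the graph $S_{t_1}$ to $\{d=\delta\}$;
2. follow the level sets of $d$ down to $\{d=-\delta\}$;
3. interpolate linearly to the graph $\{s=s_1\}$;
4. follow the slices as $s\to-\infty$.

All of these spheres have positive mean curvature towards $\Sigma$. In stages 1 and 3, this holds because they are $C^2$-close to the seam in the unsmoothed metrics. In stage 2, it follows from Lemma 3.2(a).

*Step 4: there is no horizon.* Suppose $Z$ is a horizon in $(N,g)$. It does not touch the strictly mean-convex surface $\Sigma$. The metric has not been changed near the set swept out by the flow up to time $t_1$. By the avoidance principle, this flow stays in front of $Z$. So $Z$ lies behind $S_{t_1}$.

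The family of Step 3 escapes to the end. It must therefore touch $Z$ for a first time, from the front. At the point of contact, the mean curvature of $Z$ is at least that of the touching sphere, which is positive. This is a contradiction. $\square$

## 8. The Bartnik threshold can be far from optimal

Let $B_k\subset\mathbb R^3$ be the solid cylinder of radius $1$ about the segment $[0,k+1]\times\{0\}$, closed off by two fixed smooth convex caps of positive mean curvature. Put
$$p_j=(j,0,0),\qquad m=\frac1{\log k},\qquad U=1+\sum_{j=1}^k\frac m{2|x-p_j|}.$$
On $\partial B_k$ we have $1\le U\le C$ and $|\nabla U|\le Cm$, with $C$ independent of $k$. So for large $k$, the metric $U^4g_{\rm Eucl}$ induces data with $H_*\ge c>0$. By Theorem B, $m_{\rm in}\le m_2\le C$. These data do admit fill-ins on $S^2\times(-\infty,0]$: mollify all the poles but one.

On $B_k\setminus\{p_1,\dots,p_k\}$, the metric $U^4g_{\rm Eucl}$ is complete and scalar-flat. The Euclidean flux of $\nabla U$ through a surface enclosing all the poles has absolute value $2\pi km$. Also $|\nabla U|\le\frac2mU^4$. So every such surface has area at least $\pi km^2$, and Theorem D(1) gives
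$$m_B\ge\frac{\sqrt k}{4\log k}\to\infty .$$
Since also $|\Sigma|\to\infty$, the thresholds in (iii) and (iv) diverge, while those of Theorems A and B stay bounded.
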